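\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Zt}{\mathbb Z_3}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On decomposability of tilings and the asymptotic number of
$n$-quasigroups of orders $6$, $12$, $24$, \ldots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of $\{0,1,\ldots,q-1\}^m$ is called a $k$-tiling if it consists of
boxes with side $k$ and every line meets exactly one box.
For $q=3k$, every $k$-tiling is the zero set of a repetition-free formula
over $\Zt$. This gives the exact number of $k$-tilings.

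The decomposition is applied to the $n$-quasigroups of order $q=3\cdot2^a$.
Almost all of them are obtained from a $2^a$-tiling by repeatedly halving the
boxes, and their number is found up to a factor $1+o(1)$.
For order $6$, it is asymptotic to $c\,n^{n-1}\lambda^n2^{3^n}$, where
$c\approx253.8$ and $\lambda\approx78.86$. In contrast to order $4$, almost no
$n$-quasigroup of order $6$ is an extension of one of half the order.

Keywords: MDS codes, $n$-quasigroups, latin hypercubes, decomposability,
asymptotic enumeration, entropy

MSC: 05B15, 05A16, 20N15, 94B25
\end{abstract}

\section{Introduction}

We consider the $n$-quasigroups of order $q$, that is, the functions
$f:\Sigma^n\to\Sigma$, $|\Sigma|=q$, that are bijective in each argument.
Their value tables are the latin hypercubes, and their graphs are the distance
$2$ MDS codes of length $n+1$. Let $Q(n,q)$ be their number; the order is fixed
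and $n$ grows. It is well known that $Q(n,2)=2$ and $Q(n,3)=3\cdot2^n$.
Krotov's decomposition of double-MDS-codes \cite{Kro} opened the case $q=4$.
It was used by Potapov and Krotov \cite{PK4} to prove that
$Q(n,4)\sim3^{n+1}2^{2^n+1}$, and a complete characterization followed
\cite{KP4}. To our knowledge, no asymptotic formula has been published for any
larger order.

The goal of this work is to find such a formula for every order $3\cdot2^a$
(Theorem~\ref{th:main}). The first case is
\begin{equation}\label{eq:six}
Q(n,6)\sim180\,\tau^{3/2}e^{2\tau}\cdot n^{n-1}\,(120\,e^{\tau-1})^n\cdot2^{3^n},
\end{equation}
where $\tau=0.5801\ldots$ is the positive root of $(1-\tau)e^\tau=3/4$.

The factor $n^{n-1}$ has no analog for order $4$. There, almost every code is
semilinear: the symbols of each coordinate can be paired so that the code
induces an MDS code on the pairs. We show that almost every code of order $6$
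also splits into subcodes of order $2$, which accounts for the factor $2^{3^n}$.
However, these subcodes do not come from fixed pairings. The pairing in one
coordinate depends on the values of others, and the dependence is described by
a tree on the set of coordinates. The precise statement is a decomposition
theorem for the sets formed by the boxes that contain the subcodes
(Theorem~\ref{th:dec}). We call such sets tilings.

The numbers $Q(n,6)$ have been computed for $n\le3$ \cite{MW}. For even
$q\ge6$, the bounds $(q/2)^n\le\log_2Q(n,q)\le c_q(q-2)^n$ were given in
\cite{KPS,PK}. Linial and Luria \cite{LL} proved that
$\ln Q(n,q)\le q^nh(n,q)$, where $h(0,r)=\ln r$ and
$h(n,r)=\frac1r\sum_{j\le r}h(n-1,j)$. They considered growing $q$, but since
$h(n,r)\le(r-1)2^{-n}$, their theorem also gives $\ln Q(n,q)=O((q/2)^n)$.

Following \cite{LL}, which builds on \cite{Rad}, we reveal a random
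$n$-quasigroup in a random lexicographic order and estimate its entropy.
To see the factors of \eqref{eq:six} other than $2^{3^n}$, we need an estimate
with an additive error $o(1)$. So we construct a rule for predicting the next
value that loses practically nothing where the code has the expected structure,
and gains wherever the structure is violated. The lower bound iterates the
standard doubling construction (see \cite{KPS,LL}), in the same way as the
construction of $1$-perfect codes by Krotov and Avgustinovich \cite{KA}.

Section~\ref{s:def} contains the definitions. In Section~\ref{s:dec} we
decompose and count the tilings. In Section~\ref{s:past} we compare two tilings
that agree up to some point, and in Section~\ref{s:pred} we bound the cost of
predicting one value. The main theorem is proved in Section~\ref{s:main}.

\section{Basic notations and definitions}\label{s:def}

Let $\Sigma\triangleq\{0,\ldots,q-1\}$ and $[n]\triangleq\{1,\ldots,n\}$.
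We write $x^{[i]}[a]$ for the word $x$ with the $i$th symbol replaced by $a$.
A \emph{subcube} of $\Sigma^m$ is obtained by fixing some coordinates; the
others are its \emph{directions}. Subcubes of dimension $1$ and $2$ are
\emph{lines} and \emph{planes}. A \emph{$k$-box} is a product of $m$ sets of
size $k$. A \emph{Boolean $s$-cube} is a product of $s$ sets of size $2$ and
$m-s$ singletons. The distance is the Hamming distance.

The \emph{trace} of $S\subseteq\Sigma^m$ on the $i$-line through $x$ is
$\{a:x^{[i]}[a]\in S\}$. We call $S$ a \emph{$k$-tiling} if all its traces have
size $k$ and the traces on two parallel lines of a plane coincide or are
disjoint. The second condition is equivalent to the \emph{rectangle rule}: if
three points of a Boolean $2$-cube are in $S$, then so is the fourth.
Adjacent points of $S$ have the same traces in all directions. Hence the
connected components of $S$ are $k$-boxes, and every line meets exactly one of
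them. There are $(q/k)^{m-1}$ boxes. The $1$-tilings are the MDS codes.

The \emph{array} of $S\subseteq\Sigma^{n+1}$ is the map
$T(y)\triangleq\{z:(y,z)\in S\}$, $y\in\Sigma^n$. For a $k$-tiling, the values
of $T$ on any line form a partition of $\Sigma$, and each of them occurs $k$
times.

\begin{proposition}[{\cite[Lemma A.1]{Kro}}]\label{p:sep}
Let the variables of a function from $\Sigma^m$ to an Abelian group be
partitioned into collections. The function is a sum of functions of these
collections if and only if it is a sum of two one-variable functions on every
plane whose directions belong to different collections.
\end{proposition}

Put $w_k\triangleq2\binom{2k-1}{k}^{n+1}$.

\begin{proposition}\label{p:half}
{\rm(a)} For $q=2k$, the $k$-tilings of $\Sigma^{n+1}$ are the sets with
characteristic function $\chi_1(x_1)\oplus\ldots\oplus\chi_{n+1}(x_{n+1})$,
where the $\chi_i$ are characteristic functions of $k$-sets.
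Their number is $w_k$, and each is determined by any one of its boxes.\\
{\rm(b)} For any $q$, a $2k$-tiling of $\Sigma^{n+1}$ includes exactly
$w_k^{(q/2k)^n}$ $k$-tilings.
\end{proposition}
\begin{proof}
(a) Traces on parallel lines of a plane are equal or complementary, so
Proposition~\ref{p:sep} applies. The converse is clear, and each set has $2^n$
such representations.
(b) A subset of a $2k$-tiling is a $k$-tiling if and only if its intersection
with each box is a $k$-tiling of that box.
\end{proof}

\section{Decomposition of $k$-tilings for $q=3k$}\label{s:dec}

In this section $q=3k$, and ``tiling'' means ``$k$-tiling''. A function with
values in $\Zt$ is \emph{balanced} on a set if it takes the three values equally
often there. A \emph{sign} is a function $\Sigma\to\{1,-1\}\subset\Zt$.
A collection $(u;\sigma_1,\ldots,\sigma_d)$ of a function $u:\Sigma\to\Zt$ and
$d\ge0$ signs is \emph{admissible} if $u+\sum_\nu\lambda_\nu\sigma_\nu$ is
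balanced on $\Sigma$ for all $\lambda\in\Zt^d$. Equivalently, $u$ is balanced on
each fiber of the map $(\sigma_1,\ldots,\sigma_d)$. Indeed, a function $v$ is
balanced exactly when $\sum_a\zeta^{v(a)}=0$, where $\zeta=e^{2\pi i/3}$, and
the characters of $\Zt^d$ are linearly independent.

In the $(i,j)$-plane through $x$, a tiling consists of three squares. Their
sides in direction $i$ form a partition $\pi_{i,j}(x)$ of $\Sigma$. Direction
$i$ is \emph{plain} if this partition depends on neither $j$ nor $x$.
Then the tiling depends on $x_i$ only through a balanced function of $x_i$.

\begin{proposition}\label{p:3d}
Let $S$ be a tiling of $\Sigma^3$.\\
{\rm(a)} At least two directions are plain.\\
{\rm(b)} If directions $2$ and $3$ are plain, then $S$ is given by
\[h(x_3)=u(x_1)+\sigma(x_1)v(x_2),\]
where $h$, $v$ are balanced and $(u;\sigma)$ is admissible. If $\sigma$ is
constant, then direction $1$ is plain. Otherwise
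$\pi_{1,2}(x)\ne\pi_{1,3}(x)$ for every $x$.
\end{proposition}
\begin{proof}
(a) Suppose two $(1,2)$-planes have different partitions in direction $1$.
The second plane has at least two squares $A\times B$ such that $A$ is not a
side in the first plane. Such a square is disjoint from the squares of the first
plane. Since $A$ meets two of their sides, $B$ is a side of the third square.
So the two planes have the same partition in direction $2$. Every other
$(1,2)$-plane differs from one of these two in direction $1$, and the same
argument applies. Thus, if direction $1$ is not plain, then direction $2$ is
plain, and by symmetry so is direction $3$.

(b) For fixed $x_1$ we get a permutation of $\Zt$, which is an affine map.
This gives the equation. If $\sigma$ is constant, the sides in direction $1$
are level sets of $u$. In general, $\pi_{1,3}(x)$ and $\pi_{1,2}(x)$ consist of
the level sets of $g\triangleq u+v(x_2)\sigma-h(x_3)$ and of $\sigma g$,
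respectively. These differ for nonconstant $\sigma$, because $g$ is balanced on
both fibers of $\sigma$.
\end{proof}

\begin{proposition}\label{p:4d}
In a tiling of $\Sigma^4$, direction $1$ is plain in all of the subcubes
$x_4=\mathrm{const}$ or in none of them.
\end{proposition}
\begin{proof}
Suppose it is plain for $x_4=a$ but not for $x_4=b$. By
Proposition~\ref{p:3d}, the truth of $\pi_{1,2}(x)=\pi_{1,4}(x)$ depends only on
$x_3$, and the truth of $\pi_{1,3}(x)=\pi_{1,4}(x)$ depends only on $x_2$.
For $x_4=a$ the two equalities are equivalent, and for $x_4=b$ they cannot both
hold. So both fail everywhere.

By Proposition~\ref{p:3d}(a), directions $2,4$ are plain in each subcube
$x_3=\mathrm{const}$, directions $3,4$ in each subcube $x_2=\mathrm{const}$, and
directions $2,3$ in the subcube $x_4=b$. Comparing these subcubes on their
common planes, we see that directions $2,3,4$ are plain in $\Sigma^4$. Every
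latin square of order $3$ is affine, so the tiling has the form
$h(x_3)=u(x_1)+\sigma(x_1)v(x_2)+\sigma'(x_1)v'(x_4)$. Direction $1$ is plain in
a subcube $x_4=\mathrm{const}$ if and only if $\sigma$ is constant,
a contradiction.
\end{proof}

We define \emph{terms} inductively. A term on a nonempty set $X$ of variables is
a function
\begin{equation}\label{eq:term}
u(x_r)+\sigma_1(x_r)\psi_1+\ldots+\sigma_d(x_r)\psi_d,\qquad d\ge0,
\end{equation}
where $x_r\in X$ (the \emph{root}), the $\psi_\nu$ are terms on the parts of a
partition of $X\setminus\{x_r\}$, the collection
$(u;\sigma_1,\ldots,\sigma_d)$ is admissible, and no $\sigma_\nu$ is constant.
If constant signs are allowed, then \eqref{eq:term} is a sum of terms on
disjoint sets. The six terms $\pm\psi+\mathrm{const}$ are called \emph{similar}.

\begin{example}
Let $\Sigma$ be the group $S_3$ of the maps $v\mapsto u+\sigma v$ of $\Zt$.
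The words whose product fixes $0$ form a $2$-tiling, with the equation
$u(x_1)+\sigma(x_1)\bigl(u(x_2)+\sigma(x_2)(u(x_3)+\ldots)\bigr)=0$.
Only the first and the last directions are plain.
\end{example}

\begin{theorem}\label{th:dec}
{\rm(a)} The tilings of $\Sigma^{n+1}$, $n\ge1$, are exactly the sets given by
\begin{equation}\label{eq:til}
u(x_{n+1})+\sigma_1(x_{n+1})\psi_1+\ldots+\sigma_d(x_{n+1})\psi_d=0,
\end{equation}
where the $\psi_\nu$ are terms on the parts of a partition of
$\{x_1,\ldots,x_n\}$, the collection $(u;\sigma_1,\ldots,\sigma_d)$ is
admissible, and $\sigma_1\equiv1$. The terms are unique up to order and
similarity. Once they are fixed, the collection is unique.\\
{\rm(b)} Let $R\ge q+2$. If $S\subset\Sigma^{n+1}$ is a tiling in every subcube
of dimension at most $R$ through a point $o$, then $S$ coincides with a tiling
of $\Sigma^{n+1}$ on the ball of radius $R-1$ about $o$.
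\end{theorem}
\begin{proof}
By induction, the left side of \eqref{eq:til} is balanced on every line, and on
every plane it has the form $u'(x_i)+\sigma'(x_i)v(x_j)$ with balanced $v$.
So its zero set is a tiling. We now take $S$ as in (b) and represent it by
\eqref{eq:til} on the ball. For $R>n+1$ this gives the existence in (a).
All lines and planes below lie in the subcubes where $S$ is known to be a tiling.

\emph{A plain direction.} Say that $i$ \emph{separates} $j$ from $l$ if
$\pi_{i,j}(o)\ne\pi_{i,l}(o)$. For each $i$, not being separated is an
equivalence on the other directions. By Proposition~\ref{p:3d},

(*) at most one of any three directions separates the other two.

\noindent
By Proposition~\ref{p:4d}, separation does not change if $o$ is replaced by
another point. Choose $i$ and a class $X$ of its equivalence with $|X|$ as small
as possible, and let $p\in X$. By (*), $p$ does not separate $i$ from any
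direction outside $X$. So any second class of the equivalence of $p$ would be a
subset of $X\setminus\{p\}$, which is impossible. Thus $\pi_{p,j}(x)$ does not
depend on $j$. As it does not depend on $x_j$ either, direction $p$ is plain.
Hence $S$ is given by $h(x_p)=\varphi$, where $\varphi$ is a function of the
other variables defined on the ball of radius $R-1$.

\emph{A forest.} Say that $i$ is \emph{above} $j$ if $i$ separates $j$ from $p$.
This relation is antisymmetric by (*). If $i$ is above $j$ and $j$ is above $l$,
then $j$ separates $i$ from $l$. So $i$ does not separate $j$ from $l$, and $i$
is above $l$. If $i$ and $l$ are both above $j$, then they are comparable, since
otherwise each would separate $j$ from the other. Consequently, a set of
directions whose comparability graph is connected has an element above all the
others. By Proposition~\ref{p:3d}(b), on an $(i,j)$-plane $\varphi$ is a sum of
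one-variable functions if $i$ and $j$ are incomparable. If $i$ is above $j$, it
has the form
\begin{equation}\label{eq:above}
u(x_i)+\sigma(x_i)v(x_j),\qquad\sigma\text{ nonconstant}.
\end{equation}

\emph{The terms.} We prove by induction on $|X|$ that $\varphi$, with the
variables outside a set $X$ fixed as in $o$, agrees with a sum of terms on the
components of the comparability graph of $X$. If there are several components,
apply Proposition~\ref{p:sep} in each subcube through $o$. Otherwise let $r$ be
above the rest of $X$, and let $\varphi_a$ be obtained by setting $x_r=a$.
The case $|X|=1$ being trivial, we have $\varphi_{o_r}=\psi_1+\ldots+\psi_d$.

Fix $a$. By \eqref{eq:above}, for each line there is a unique $\delta=\pm1$ such
that $\varphi_a-\delta\varphi_{o_r}$ is constant on it. In a plane with
incomparable directions, parallel lines have the same $\delta$. In a plane where
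$\varphi_{o_r}$ has the form \eqref{eq:above}, we have
$\varphi_a=u'(x_i)+\sigma'(x_i)v(x_j)$ for some sign $\sigma'$, and
\[u'+b\sigma'=\delta_b(u+b\sigma)+c_b,\qquad b\in\Zt.\]
Add these equations. Since $u$ is balanced on the fibers of $\sigma$, we get
$\delta_0+\delta_1+\delta_2=0$, so the $\delta_b$ are equal. Then
$\sigma'-\delta_0\sigma$ is constant, and the constant is $0$ because $\sigma$
takes both values. Hence all lines of this plane have the same $\delta$.

It follows that $\delta$ is the same for all lines in the directions of
$\psi_\nu$; call it $\sigma_\nu(a)$. Then
$\varphi_a-\sum_\nu\sigma_\nu(a)\psi_\nu$ is a constant $u(a)$. The signs
$\sigma_\nu$ are nonconstant by \eqref{eq:above}. Their linear span is generated
by at most $q$ of them, and each $\psi_\nu$ can be given any value by changing
one coordinate of $o$. So every function $u+\sum_\nu\lambda_\nu\sigma_\nu$ is the
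restriction of $\varphi$ to an $r$-line of the ball, and it is balanced.
This completes the induction.

\emph{Changing the root.} We now have \eqref{eq:til} with $x_p$ in place of
$x_{n+1}$. Given such an equation with $x_r$ in place of $x_{n+1}$, multiply it
by the sign $\sigma_\nu(x_r)$ of the term $\psi_\nu$ that contains $x_{n+1}$.
It becomes $\psi_\nu+(\text{a sum of terms})=0$. This is an equation of the same
kind with the root of $\psi_\nu$ in place of $x_r$. Repeating the step, we reach
$x_{n+1}$. Finally, we multiply by $\sigma_1$.

\emph{Uniqueness.} For each value of $x_{n+1}$, equation \eqref{eq:til} defines
a hyperplane in the space $\Zt^d$ of values of $(\psi_1,\ldots,\psi_d)$.
By admissibility, the layers disjoint from the layer $x_{n+1}=0$ give both
parallel hyperplanes. So the tiling determines
$\sum_\nu\sigma_\nu(0)\psi_\nu$ up to an affine map of $\Zt$.
On a plane spanned by the root $x_i$ of a term and another of its variables
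$x_j$, this sum has the form \eqref{eq:above}. There the partitions into level
sets coincide on the $j$-lines and differ on the $i$-lines. For variables of
different terms they coincide in both directions. So the sets of variables and
the roots are determined, and the terms are determined up to similarity.
The hyperplanes then determine the collection. By fixing the root, we see in the
same way that a term \eqref{eq:term} determines its $\psi_\nu$ up to order and
similarity.
\end{proof}

Let $M_k(n)$ be the number of tilings of $\Sigma^{n+1}$. Put
\[
\Lambda(v)\triangleq(3k)!\,[z^k]\Bigl(\sum_{j\ge0}\frac{z^j}{j!^3}\Bigr)^{v},
\qquad
\Phi(z)\triangleq\frac{e^{-2z}}6\sum_{d\ge0}\Lambda(2^d)\frac{z^d}{d!},
\]
where $[z^k]$ denotes the coefficient of $z^k$.

\begin{corollary}\label{c:count}
We have $M_k(n)=6\,(n-1)!\,[z^{n-1}]\,e^{2z}\Phi(z)^{n+1}$.
If $k\ge2$ and $\rho$ is the positive root of $\rho\Phi'(\rho)=\Phi(\rho)$, then
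\[
M_k(n)\sim6e^{2\rho}\,\Phi(\rho)^{3/2}\,\Phi''(\rho)^{-1/2}\;n^{n-1}
\bigl(\Phi'(\rho)/e\bigr)^n .
\]
\end{corollary}
\begin{proof}
There are $\Lambda(2^d)$ admissible collections with $d$ signs. Constant signs
contribute the factor $e^{2z}$ to the exponential generating function, so $6\Phi$
counts the collections without them. Thus the exponential generating function
$P(x)$ of the terms up to similarity satisfies $P=x\Phi(P)$.
By Theorem~\ref{th:dec}, $\sum_nM_k(n)x^n/n!=G(P(x))$, where
$G(z)=\sum_{d\ge1}\Lambda(2^{d-1})z^d/d!$. Since $G'=6e^{2z}\Phi$, the first
formula is Lagrange inversion.

For $k\ge2$, the function $\Phi$ is entire with positive coefficients. By the
singular inversion theorem \cite[Theorem VI.6]{FS}, $P$ has a single dominant
singularity, of square-root type, at which $P=\rho$, and
$[x^n]P\sim(\Phi(\rho)/2\pi\Phi''(\rho))^{1/2}\Phi'(\rho)^nn^{-3/2}$.
Composition with $G$ multiplies this by $G'(\rho)$.
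\end{proof}

For $k=2$ we get $\Lambda(v)=360v^2-270v$ and $\Phi(z)=60e^{2z}-45$, whence
\begin{equation}\label{eq:M2}
M_2(n)=45\cdot30^n\sum_{j=0}^{n+1}\binom{n+1}{j}4^j(-3)^{n+1-j}(j+1)^{n-1}.
\end{equation}

\begin{corollary}\label{c:local}
If the arrays of two tilings agree at all points of a Boolean $11$-cube except
possibly one, then they agree at that point too. Consequently, the array of a
tiling is determined by its values on any ball of radius $10$.
\end{corollary}
\begin{proof}
We may assume $n=11$. After expansion, the left side $L$ of \eqref{eq:til} has
$12$ summands, each a one-variable function times a product of signs.
Fix $x_{12}$ and identify the Boolean cube with $\{1,-1\}^{11}$. Then $L$ is a
multilinear polynomial over $\Zt$ with at most $24$ monomials, and the
characteristic function of the tiling is $1-L^2$. The difference of two such
functions has at most $2\cdot24^2<2^{11}$ monomials, while a function supported
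on one point has $2^{11}$. The second claim follows by induction on the distance
from the center.
\end{proof}

\section{Two tilings with a common past}\label{s:past}

From now on $K=2^a\ge2$ and $q=3K$ are fixed, and $n$ is large. The letters $c$
and $C$ denote positive constants that depend only on $q$. Put
\[s\triangleq\lceil11\log_2n\rceil,\qquad n_0\triangleq\lceil n^{1/5}\rceil .\]
We write $\eps$ for any quantity that is $O(e^{-cn_0})$; thus
$n^{O(s)}\eps=\eps$.

We order $\Sigma^n$ at random. The last $s$ directions of $[n]$ are called
\emph{inner}, and the others \emph{outer}. Arrange the outer directions uniformly
at random, and put the inner ones and then $n+1$ after them. Comparisons of
directions refer to this \emph{arrangement}. The first $n_0$ directions are
\emph{leading}. In each direction $i\in[n]$, independently choose a uniformly
random order of $\Sigma$. Together these choices give a lexicographic order of
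$\Sigma^n$.

Let $T$ be a fixed map from $\Sigma^n$ to subsets of $\Sigma$. A point $y$ is
\emph{regular} if $T$ is the array of a $k$-tiling on every $2s$-dimensional
subcube through $y$. In this section and the next, we fix $k\le K/2$ and a
regular point $y$, and we put $A\triangleq T(y)$. Each step of the arguments
involves at most $s+3$ directions of $[n]$, so it takes place in such a subcube.

A point $p$ that precedes $y$ is \emph{past}, and so are the points
$(p,z)\in\Sigma^{n+1}$. A symbol is past in direction $i$ if it precedes $y_i$.
A \emph{completion} is a map $T'$ that agrees with $T$ at the past points and for
which $y$ is regular. It is a \emph{rival} if $T'(y)\ne A$, and $y$ is
\emph{ambiguous} if a rival exists. For $Z\subseteq\Sigma$, put
\[F_i(Z)\triangleq\{a:T(y^{[i]}[a])\cap Z\ne\emptyset\}.\]
Direction $i\in[n]$ is \emph{clean} for $Z$ if $F_i(Z)$ has no past symbols.
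It is \emph{tight} if exactly $2k$ symbols are not past. Let $U$ be the set of
$z\in\Sigma$ such that at most one direction is not clean for $\{z\}$.
All these notions depend only on the order and the past values of $T$.

\begin{proposition}\label{p:prob}
{\rm(a)} If $|Z|>k$, then a given direction is clean for $Z$ with probability at
most $1/2k$. It is clean and not tight with probability at most $\vartheta/2k$,
where $\vartheta<1$ is a constant. If $|F_i(Z)|>2k$, it is clean with probability
at most $1/3k$.\\
{\rm(b)} If $T'$ is a rival, then $A\cup T'(y)\subseteq U$, and for each
$z\in T'(y)$ at most two directions are not clean for $A\cup\{z\}$.\\
{\rm(c)} $\Pr[y\text{ is ambiguous}]\le Cn^2(2k)^{-n}$ and
$\Pr[|U|>2k]\le\eps(2k)^{-n}$.
\end{proposition}
\begin{proof}
(a) The size of $F_i(Z)$ is a multiple of $k$ and is at least $|Z|$. The
direction is clean when $y_i$ is the first element of $F_i(Z)\cup\{y_i\}$. If this
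set has size $2k$, a clean direction is tight with conditional probability
$\binom q{2k}^{-1}$.

(b) Suppose a symbol of $A$ or of $T'(y)$ occurs at past neighbors of $y$ in two
directions. Then the corresponding value occurs at three past points of a Boolean
$2$-cube through $y$, and the rectangle rule gives $T'(y)=A$. It remains to note
that all symbols of $A$ have the same clean directions.

(c) This follows from (a), (b), and the independence of the directions.
\end{proof}

In the rest of the section, $T'$ is a rival and $S$, $S'$ are the sets with arrays
$T$, $T'$. Consider the points and lines of $\Sigma^{n+1}$ whose leading
coordinates are those of $y$. For a tight leading direction $l$, such a point $x$
is \emph{$l$-free} if $x^{[l]}[a]\notin S$ for all past symbols $a$. This means
the same for $S$ and $S'$. A line is \emph{$l$-full} if it has $2k$ $l$-free
points.

\begin{proposition}\label{p:free}
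{\rm(a)} The $l$-free points of a line $\ell$ form a union of at most two of the
traces of $S$ on the lines $\ell^{[l]}[a]$. If $\ell$ is $l$-full, these are the
only traces for nonpast $a$. In any case, at most $k$ free points of $\ell$ lie
outside $S$. The same holds for $S'$.\\
{\rm(b)} If $S$ and $S'$ differ on $\ell$, then $\ell$ is $l$-full for all but at
most two tight leading directions $l$.
\end{proposition}
\begin{proof}
(a) These traces partition $\Sigma$, each occurs $k$ times, and only $2k$ values
of $a$ are not past. One of these values is $y_l$.

(b) If the trace of $S$ or $S'$ on $\ell$ occurred in the past in two leading
directions, then $S$ and $S'$ would agree on $\ell$ by the rectangle rule. So, for
all but two $l$, both traces consist of $l$-free points, and there are more than
$k$ such points.
\end{proof}

We say that a nonleading direction $i$ \emph{fits} a $2k$-set $W$ at $x$ if, for
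at least three tight leading $l$, the $l$-free points of the $i$-line through $x$
are exactly the $x^{[i]}[a]$ with $a\in W$. Given the arrangement, this depends
only on the orders in the leading directions. We say that $x$ \emph{follows $y$ up
to $i$} if $x_{i'}=y_{i'}$ for all directions $i'\le i$.

\begin{proposition}\label{p:fit}
Assume that at least nine leading directions are tight. Let
$x\in S\triangle S'$ have the leading coordinates of $y$, and let $X_j$, $X'_j$ be
the traces of $S$, $S'$ on the $j$-line through $x$, where $j$ is not leading.\\
{\rm(a)} If $j$ fits $W$ at $x$, then $X_j\cup X'_j\subseteq W$. If
$X_j\cap X'_j=\emptyset$, then $j$ fits $X_j\cup X'_j$ at $x$; if in addition $x$
follows $y$ up to $j$, this union has no past symbols.\\
{\rm(b)} Let $x$ follow $y$ up to $i$, and let $a$ be past in direction $i$. If
$x^{[i]}[a]\in S$, or if $i$ fits at $x$ a set containing $a$, then
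$X_j\cap X'_j=\emptyset$ for all $j>i$.\\
{\rm(c)} Of the tight nonleading directions up to which $x$ follows $y$, at most
one fails to fit its set of nonpast symbols at $x$.
\end{proposition}
\begin{proof}
(a) This follows from Proposition~\ref{p:free} and from the agreement of $S$ and
$S'$ at past points.

(b) We may assume $x\in S\setminus S'$. Let $p\triangleq x^{[i]}[a]$. The $j$-line
$\ell$ through $p$ is past, so $S$ and $S'$ have the same trace on it. If $p\in S$,
this trace contains $x_j$. Hence it equals $X_j$ and is disjoint from $X'_j$.
For the other case, by Proposition~\ref{p:free}(b) it is enough to prove the
following.

(**) If $p$ is $l$-free and the $i$- and $j$-lines through $x$ are $l$-full, then
$X_j\cap X'_j=\emptyset$.

\noindent
We may assume $p\notin S$. Choose nonpast $b$, $b'$ with $x^{[l]}[b]\notin S$ and
$x^{[l]}[b']\in S'$. Let $R$ and $R'$ be the tilings of the $(i,j)$-plane given by
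$S$ at $x^{[l]}[b]$ and by $S'$ at $x^{[l]}[b']$. On the two full lines, $R$ and
$R'$ are the complements of $S$ and $S'$ in the set of free points. So
$x\in R'\setminus R$ and $p\in R\cap R'$. By Proposition~\ref{p:free}(a), the
traces of $R$ and $R'$ on $\ell$ consist of free points outside $S$. There are at
most $k$ such points, so these traces coincide. By the argument of the first case,
$R$ and $R'$ are disjoint on the $j$-line through $x$. Hence so are their
complements $X_j$ and $X'_j$.

(c) Suppose that $i<j$ both fail. Among nine tight leading directions there is one
for which both lines are full and neither set of free points is the set of nonpast
symbols. Then each line has a past free point. By (**), the one on the $j$-line
lies in exactly one of $S$ and $S'$, a contradiction.
\end{proof}

\section{The cost of predicting one value}\label{s:pred}

A \emph{prediction} is a probability distribution $\mu$ on the $k$-subsets of
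$\Sigma$ that depends on $T$ only through its past values. Its \emph{cost} is
$-\ln\mu(A)$. We write $\E[\xi;E]$ for the expectation of $\xi$ times the
indicator of $E$. Put
\[
\beta_k\triangleq(2k)^{-n}\ln w_k,\qquad
\omega_k\triangleq k^{-s}\tbinom ns^{-1},\qquad
\gamma\triangleq k/(2k+1).
\]
We omit the index $k$ in this section. By Proposition~\ref{p:half}(b), $\beta$ is
the entropy, per point of $\Sigma^n$, of a random $k$-tiling inside a given
$2k$-tiling. Our aim is to predict at an expected cost of at most $\beta$ without
being given a $2k$-tiling.

\paragraph{Partners.}
Let $H$ be a $k$-set disjoint from $A$, and put $V\triangleq A\cup H$ and
$V_i\triangleq F_i(V)$. Direction $i$ is \emph{aligned} for $H$ if $|V_i|=2k$,
that is, if $H$ is a value of $T$ on the $i$-line through $y$. A set $I$ of
directions is \emph{complete} for $H$ if they are all aligned and
$T(p)\subseteq V$ whenever $p_i\in V_i$ for $i\in I$ and $p_i=y_i$ otherwise.
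By Proposition~\ref{p:half}(a), each such $T(p)$ is $A$ or $H$, according to the
parity of the number of $i$ with $p_i\in F_i(H)$. We call $H$ a \emph{partner} of
$y$ if all $s$-sets of directions are complete for $H$.

For a $2k$-set $V$, define the prediction $\mu_V$ as follows.
\begin{itemize}
\item If all directions are clean for $V$, it is uniform on the $k$-subsets of $V$.
\item If only $j$ is not clean, take a past value $G\subset V$ on the $j$-line
through $y$. If $G$ and $V\setminus G$ occur $u$ and $u'$ times in the past part of
this line, they get probabilities proportional to $k-u$ and $k-u'$.
\item If two directions $i,j$ are not clean, take past symbols $a\in F_i(V)$ and
$b\in F_j(V)$. They span a Boolean $2$-cube with $y$. The value that occurs an odd
number of times at its three past points gets probability $1$.
\end{itemize}
Choices are made by some fixed rule. Whenever an instruction cannot be carried out,
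here or below, we use the uniform distribution on all $k$-sets.

Let $\iota_H$ be the cost of $\mu_{A\cup H}$. Let $E(H,0)$ be the event that all
directions are clean for $A\cup H$. Let $E(H,j)$, $j\in[n]$, be the event that $j$
is aligned and is the only direction that is not clean. On $E(H,j)$, the cost
$\iota_H$ depends only on the order in direction $j$. We have
\begin{equation}\label{eq:ideal}
\E[\iota_H;E(H,0)]\le\frac{\ln\binom{2k}k}{(2k)^n},\qquad
\E[\iota_H;E(H,j)]\le\frac{\ln\binom{2k-1}k}{(2k)^n}.
\end{equation}
Indeed, for every order of $V_j$, the costs of the second instruction at all
positions of $V_j$ but the first add up to $\ln\binom{2k-1}k$, and by symmetry the
$2k$ positions have equal expected shares. Equality holds in \eqref{eq:ideal} if
all directions are aligned. Each nonaligned direction improves the bounds by a
factor of $2/3$.

\paragraph{Frames and votes.}
A point can have several partners, and paying $\beta$ for each of them would be
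too much. We therefore use one partner to predict the value when another leaves
it open.

A \emph{frame} is a Boolean $s$-cube in $\Sigma^n$ whose two parity classes are
labeled by two disjoint $k$-sets. A point $p$ of the frame is a \emph{miss} if
$T(p)$ differs from its label. A frame without misses is \emph{exact}. A frame is
\emph{attached} to $y$ if it contains $y$ and neither $y$ nor its neighbors in the
frame are misses. Then its label other than $A$ is called the \emph{second label}.
At most $1/\omega$ attached frames have a given second label, and they are all
exact if this label is a partner.

Fix an integer $t$ with $1\le t\le n^3$. \emph{Mark} each frame independently with
probability $n^3\omega(2k+1)^s$. A \emph{vote} at $y$ is a marked frame whose last
point is $y$ and which has at most $t$ misses among its other points. The vote is
\emph{false} if $y$ is a miss.

\begin{lemma}\label{l:vote}
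{\rm(a)} The probability that $y$ is ambiguous and a given frame is a vote at $y$
is at most $Cn^5\omega(2k)^{-n}$.\\
{\rm(b)} Suppose that $\phi/\omega$ frames with at most $t$ misses are attached to
$y$, that they have a common second label different from $H$, and that their
directions are aligned for $H$ and different from $j$. Given $E(H,j)$, the
arrangement, and the order in direction $j$, there is a vote with probability at
least $\phi/(\phi+Cs^2/n)$.
\end{lemma}
\begin{proof}
If $y_i$ is the first element of a given $2k$-set, then a given symbol outside this
set is past with conditional probability $1/(2k+1)$. Together with
Proposition~\ref{p:prob}(b), this gives (a).

In (b), it shows that each of the frames is a vote with probability $n^3\omega$.
So the number $\xi$ of votes among them has mean $n^3\phi$. Suppose that one of
them is a vote. This does not affect the frames with disjoint sets of directions.
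At most $(s^2/n)^u/\omega$ other frames share $u\ge1$ directions with it, and their
probabilities grow by a factor of at most $(2k+1)^u$. Hence
$\E\xi^2\le n^3(\phi+Cs^2/n)\E\xi$. It remains to use
$\Pr[\xi>0]\ge(\E\xi)^2/\E\xi^2$.
\end{proof}

The \emph{main prediction} uses the first applicable instruction of the following
four.
\begin{enumerate}
\item If all completions have the same value at $y$, it gets probability $1$.
\item If there is a vote, choose one. Use its label at $y$ with probability
$1-e^{-n^2}$, and a uniformly random $k$-set otherwise.
\item If $|U|=2k$ and at most one direction is not clean for $U$, use $\mu_U$.
\item Use the uniform distribution.
\end{enumerate}
The first instruction costs nothing. The second costs at most $2e^{-n^2}$, or at
most $2n^2$ if the chosen vote is false. The last two cost at most $C$, because
$A\subset U$. Let $b(y)$ be the cost of the main prediction if there is no vote,
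and $0$ otherwise.

\begin{lemma}\label{l:nopartner}
If $y$ has no partner, then $\E\,b(y)\le(1-c/s)\beta$.
\end{lemma}
\begin{proof}
Let $\mathcal J\triangleq\{0\}$ if $k=1$, and let $\mathcal J$ be the set of
nonleading directions in $[n]$ if $k\ge2$. Let $E^*(H,j)$ be the event that
$E(H,j)$ holds and some rival has $T'(y)=H$. By \eqref{eq:ideal},
$\E[\iota_H;E(H,j)]\le\beta/|\mathcal J|$ for $j\in\mathcal J$. Put
\[
m(H)\triangleq\E\bigl[\iota_H;\ \text{there is no vote and $E^*(H,j)$ holds for
some }j\in\mathcal J\bigr].
\]

\emph{Step 1: $\E\,b(y)\le\sum_Hm(H)+Cn^{-1/5}\beta$.}
By Proposition~\ref{p:prob}(c), we can ignore the case $|U|>2k$. Then on
$E^*(H,j)$ we have $U=A\cup H$, and the cost without a vote is $\iota_H$. If $k=1$,
every rival gives $E^*(T'(y),0)$. Let $k\ge2$, so that $\beta\ge cn(2k)^{-n}$.
We bound the probability that $y$ is ambiguous and none of the events $E^*(H,j)$,
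$j\in\mathcal J$, holds.

Fix the arrangement, a $k$-set $H\ne A$, and $z_0\in H\setminus A$. Put
$W_i\triangleq F_i(A\cup\{z_0\})$, a set of size $2k$. Let $B$ consist of the
$i\in\mathcal J$ that fail to fit $W_i$ at some point $(y,z)$ with
$z\in A\triangle H$. This set depends only on the leading orders. Suppose that a
rival has $T'(y)=H$. Then the set $D$ of the directions in which $W_i$ has a past
symbol has size at most $2$. If nine leading directions are tight, then at most
$2k$ directions of $B\setminus D$ are tight, by Proposition~\ref{p:fit}(c).
So, by Proposition~\ref{p:prob}(a), the cases where fewer than nine leading
directions are tight or $|B|\ge n_0$ have probability $\eps(2k)^{-n}$. The case
where $|B|<n_0$ and $D\cap\mathcal J\subseteq B$ has probability
$O(n_0^4)(2k)^{-n}$.

In the remaining case there is $j\in(D\cap\mathcal J)\setminus B$.
Proposition~\ref{p:fit}(b), applied to the directions $j<n+1$, gives
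$A\cap H=\emptyset$. By Proposition~\ref{p:fit}(a), $j$ is aligned and $V_j=W_j$.
Suppose that another direction $i$ is not clean for some $z\in V$, and apply
Proposition~\ref{p:fit}(b) at $(y,z)$. If $i>j$, the traces $X_i$ and $X'_i$ are
disjoint, although they share a past symbol. If $i<j$, the traces $X_j$ and $X'_j$
are disjoint, so their union $W_j$ has no past symbol, although $j\in D$.
Thus $E^*(H,j)$ holds.

\emph{Step 2: incomplete sets reduce the cost.}
Fix the arrangement and $H$. Let $I_1,\ldots,I_L$, $L\le s$, be disjoint $s$-sets
of nonleading directions, none of them complete for $H$. Let $J$ consist of the
$j\in\mathcal J$ that precede all these sets ($J=\{0\}$ if $k=1$). We claim that
\begin{equation}\label{eq:decay}
\sum_{j\in J}\E[\iota_H;E^*(H,j)]\le
\bigl(\vartheta^L|J|/|\mathcal J|+n^{-1/2}\bigr)\beta .
\end{equation}
Fix the leading orders. We may assume that the leading directions are clean for
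$V$ and, at a loss of $\eps\beta$, that nine of them are tight. In each of our sets
$I$ we choose a direction $i(I)$. If $I$ has a nonaligned direction, we take it;
it cannot be both clean and tight.

Otherwise let $p$ be a point witnessing that $I$ is not complete, and let
$i_1>\ldots>i_s$ be the elements of $I$. Put $p^0\triangleq y$, and obtain $p^v$
from $p^{v-1}$ by setting the $i_v$th coordinate to $p_{i_v}$. Then $p^v$ follows
$y$ up to $i_{v+1}$. Say that an aligned direction $i$ \emph{suits} $p^v$ if it
fits $V_i$ at all the points $(p^v,z)$, $z\in V$. If $i_{v+1}$ suits $p^v$, then
each symbol of $V$ occurs $k$ times in the $2k$ values at the positions
$V_{i_{v+1}}$ of that line, and so $T(p^{v+1})\subseteq V$. Hence there is a least
$r<s$ such that $i_{r+1}$ does not suit $p^r$. Put $i(I)\triangleq i_{r+1}$.
For $v\le r$, let $B(I,v)$ be the set of the aligned nonleading directions that
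precede $I$ and do not suit $p^v$. None of these choices depends on the nonleading
orders.

Suppose that $E^*(H,j)$ holds for some $j\in J$, and fix the rival. Call $p^v$
\emph{switched} if $(p^v,z)\in S\triangle S'$ for all $z\in V$; the point $p^0$ is
switched. Let $p^v$ be switched, $v\le r$. By Proposition~\ref{p:fit}(c), at most
$2k$ directions of $B(I,v)\setminus\{j\}$ are tight. If $j\notin B(I,v)$, then at
each $(p^v,z)$, $z\in V$, the two traces in direction $i_{v+1}$ are disjoint. This
is trivial for $k=1$ and is Proposition~\ref{p:fit}(b) for $k\ge2$. Now use
Proposition~\ref{p:fit}(a). For $v<r$, the union of the traces is $V_{i_{v+1}}$, so
$p^{v+1}$ is switched. For $v=r$ and some $z$, the union is a $2k$-set without past
symbols that differs from $V_{i(I)}$, so $i(I)$ is not tight.

Therefore one of the following occurs:
\begin{itemize}
\item none of the $L$ directions $i(I)$ is tight;
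\item $j$ belongs to a set $B(I,v)$ of size less than $n_0$;
\item a set $B(I,v)$ of size at least $n_0$ has at most $2k+1$ tight directions.
\end{itemize}
The second possibility concerns at most $s^2n_0$ values of $j$, and none if $k=1$.
By Proposition~\ref{p:prob}(a), the first and the third improve the bound
\eqref{eq:ideal} by the factors $\vartheta^L$ and $\eps$. This proves
\eqref{eq:decay}.

\emph{Step 3: the sum over $H$.}
Call $H$ \emph{strong} if at least half of the $s$-sets of directions are complete
for it. If $H$ is not strong, split the last $s^2$ outer directions into $s$
consecutive $s$-sets. Up to $O(s^4/n)$ in total variation, these are independent
uniformly random $s$-subsets of $[n]$. Applying \eqref{eq:decay} to the incomplete
ones, we get $m(H)\le\bigl((\frac{1+\vartheta}2)^s+Cn^{-1/2}\bigr)\beta\le n^{-c}\beta$.

Suppose that $H$ is strong. It is not a partner, so some $s$-set is incomplete.
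With probability at least $1/2$, this set avoids the first $n/4s$ directions.
So \eqref{eq:decay} with $L=1$ gives $m(H)\le(1-c/s)\beta$. Now let $H'\ne H$. If
more than $n_0$ directions are not aligned for $H'$, then $m(H')\le\eps\beta$.
Otherwise, for each $j$, at least a third of all $s$-sets are complete for $H$, are
aligned for $H'$, and avoid $j$. Each of them carries $k^s$ exact frames through
$y$ with second label $H$. By Lemma~\ref{l:vote}(b), $m(H')\le Cs^2\beta/n$.
In either case, Step~1 completes the proof.
\end{proof}

When $y$ has a partner, even an error $\eps\beta$ is too large for our purpose.
We single out the situations where it can arise; in Section~\ref{s:main} they are
passed to the next level. Call $y$ \emph{suspicious} if there are disjoint sets $Z$
and $H$, of sizes $k+1$ and $k$, such that
\begin{itemize}
\item at most two outer directions are not clean for $Z$;
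\item the value at every past neighbor of $y$ in an outer direction equals $H$ or
is disjoint from $H$;
\item fewer than $(1-1/s)\gamma n$ of these values equal $H$.
\end{itemize}

\begin{lemma}\label{l:susp}
The point $y$ is suspicious with probability at most $\eps(2k)^{-n}$.
\end{lemma}
\begin{proof}
Fix $Z$, $H$, and two exceptional directions. Call another outer direction $i$
\emph{ordinary} if $|F_i(Z)\cup\{y_i\}|=2k$ and $H$ is a value on the $i$-line
through $y$. If $H$ is not such a value, the first two conditions force $i$ to be
clean for $Z\cup H$. So in a nonordinary direction these conditions hold with
probability at most $1/(2k+1)$. This suffices if there are at least $\sqrt n$ such
directions. Otherwise, given that the ordinary directions are clean for $Z$, their
numbers of past values $H$ are independent and have mean $\gamma$. By Hoeffding's
inequality, the third condition has conditional probability at most $e^{-cn/s^2}$.
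\end{proof}

If $y$ has no partner, put $g(y)\triangleq1$. Otherwise fix a partner $H$ and put
$\iota(y)\triangleq\iota_H$. In this case let $g(y)/\omega$ be the number of frames
with at most $t$ misses that are attached to $y$ and whose second label is not $H$.
Clearly, $g(y)\le C$.

\begin{lemma}\label{l:partner}
Let $y$ have a partner. Then\\
{\rm(a)} $\E\,\iota(y)=\beta$;\\
{\rm(b)} $\E[\iota(y);\text{there is a vote}]\ge c\beta g(y)$;\\
{\rm(c)} outside an event of probability $e^{-cn^3}$, either $y$ is suspicious or
$b(y)\le\iota(y)$.
\end{lemma}
\begin{proof}
(a) If two directions are not clean for $V=A\cup H$, then the three past values used
by $\mu_V$ are $A,A,A$ or $A,H,H$, and $\iota(y)=0$. The other cases are given by
\eqref{eq:ideal}, with equality.

(b) Apply Lemma~\ref{l:vote}(b) to the most frequent second label and sum over $j$,
using \eqref{eq:ideal}. Each frame is excluded for only $s$ values of $j\in[n]$, and
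never for $j=0$.

(c) Let $y$ be ambiguous. Suppose first that $U\subseteq V$, so that
$T'(y)\subset V$ for a rival $T'$. If two directions were not clean for $V$, then
$T'(y)$ would be $H$. With the three past values listed in (a), this contradicts the
rectangle rule. So at most one direction is not clean. Hence $U=V$ and
$b(y)\le\iota(y)$.

Now let $z\in U\setminus V$. The sets $Z=A\cup\{z\}$ and $H$ satisfy the first two
conditions for a suspicious point. If $y$ is not suspicious, then it has at least
$(1-1/s)\gamma n$ past neighbors with value $H$. Any $s$ of them in distinct
directions span an exact frame with last point $y$. There are at least
$c\gamma^s\binom ns$ such frames, and none of them is marked with probability at
most $e^{-cn^3}$. If one is marked, then $b(y)=0$.
\end{proof}

\section{The number of $n$-quasigroups of order $3\cdot2^a$}\label{s:main}

The numbers $k=1,2,4,\ldots,K$ will be called \emph{levels}. A \emph{chain} is a
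sequence $S_1\subset S_2\subset S_4\subset\ldots\subset S_K$, where $S_k$ is a
$k$-tiling of $\Sigma^{n+1}$. By Proposition~\ref{p:half}(b), the number of chains is
\[
\widetilde Q(n,q)\triangleq M_K(n)\prod_{k=1,2,4,\ldots,K/2}
\left(2\binom{2k-1}{k}^{n+1}\right)^{(q/2k)^n},
\]
where $M_K(n)$ is given by Corollary~\ref{c:count}.

\begin{theorem}\label{th:main}
Let $q=3K$, where $K=2^a\ge2$. Then
\[Q(n,q)=\bigl(1+O(e^{-n^2/2})\bigr)\,\widetilde Q(n,q).\]
For all but a fraction $O(e^{-n^2/2})$ of the $n$-quasigroups of order $q$, the graph
is the first member of exactly one chain.
\end{theorem}

We begin with the lower bound.

\begin{proposition}\label{p:lower}
All but a fraction $e^{-n^2}$ of the chains are determined by their first member.
\end{proposition}
\begin{proof}
Take a random chain. Given $S_k,\ldots,S_K$, the parts of $S_1$ in different boxes
of $S_k$ are independent, and each point of a box is in $S_1$ with probability $1/k$.
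Suppose that another chain has the same first member, and take the largest $k$ with
$S'_k\ne S_k$.

If $k<K$, the two tilings differ in some box of $S_{2k}$. There are $e^{O(n)}$ choices
of this box and of $S'_k$ in it. By Proposition~\ref{p:half}(a), none of the $2^n$
boxes of $S_k$ there is included in $S'_k$.

If $k=K$, there are $e^{O(n\log n)}$ choices of $S'_K$. By Corollary~\ref{c:local},
the two arrays differ in every ball of radius $10$, hence at $q^nn^{-O(1)}$ points.
So at least $3^nn^{-O(1)}\ge2^n$ boxes of $S_K$ are not included in $S'_K$.

For each of these choices, $S_1\subset S'_k$ has probability at most
$(1-1/K)^{2^n}$.
\end{proof}

For the upper bound, we try to read a chain from an arbitrary function
$f:\Sigma^n\to\Sigma$. A \emph{block} is a subcube of $\Sigma^n$ spanned by the inner
directions; the blocks are intervals of the random order. Put
$T_1(y)\triangleq\{f(y)\}$. Given $T_k$, let $T_{2k}(y)$ be the union of the labels of
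an exact frame for $T_k$ that passes through $y$ and lies in the block of $y$. The
frame is chosen by a fixed rule; if there is none, $T_{2k}(y)\triangleq\emptyset$.
The maps $T_k$ do not depend on the order, and on each block they are determined by
the values of $f$ there.

We apply the notions of Sections~\ref{s:past} and~\ref{s:pred} to each $T_k$, adding
$k$ to the notation. For $k<K$, a $k$-regular point $y$ is \emph{$k$-perfect} if it
has a partner $H$ and all exact frames through $y$ have second label $H$. In this case
$T_{2k}(y)=T_k(y)\cup H$. A $k$-regular point that is not $k$-perfect is a
\emph{defect of level $k$}. A defect has $g_k(y)\ge\omega_k$.

\begin{proposition}\label{p:up}
If all points within distance $2s$ of $y$ are $k$-perfect, then $y$ is $2k$-regular.
Consequently, a point that is not $2k$-regular lies within distance $O(s)$ of a defect
of level at most $k$.
\end{proposition}
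\begin{proof}
Consider a subcube of $k$-perfect points. For a point $p$ in it, put
$V(p)\triangleq T_{2k}(p)$, and let $V_i(p)$ be the corresponding sets of positions.
Change at most two coordinates of $p$ within these sets. The resulting point lies in
an exact frame whose labels have union $V(p)$. So, if it is in the subcube, it has the
same value of $T_{2k}$.

If $p,p'$ lie on an $i$-line and $V(p)$ meets $V(p')$, then $V_i(p)$ meets $V_i(p')$.
Hence $V(p)=V(p')$ and $p'_i\in V_i(p)$. Thus the values of $T_{2k}$ on a line are
equal or disjoint, each occurs $2k$ times, and the rectangle rule holds. The second
claim follows by induction, since every point is $1$-regular when $f$ is an
$n$-quasigroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ be a uniformly random $n$-quasigroup, independent of the order and the marks.

\emph{The thresholds.} For a level $k<K$, let $N_k(t)$ be the expected number of frames
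that consist of $k$-regular points and have between $1$ and $t$ misses. There are only
$e^{O(n)}$ frames, so some $t=t_k$ with $1\le t\le n^3$ satisfies
\begin{equation}\label{eq:t}
N_k(t+1)\le2N_k(t)+e^{-n^2}.
\end{equation}
We use this $t$ to define the votes at level $k$. Put
\[
G\triangleq\sum_{k<K}(2k)^{-n}\,\E\sum_{y\text{ is }k\text{-regular}}g_k(y).
\]
A frame counted by $N_k(t)$ is attached to at least $2^s-(s+1)t\ge2^{s-1}$ of its
points. Since it is not exact, its second label is not a partner of any of them.
Therefore,
\begin{equation}\label{eq:NG}
(2k)^{-n}\omega_k\,2^{s}N_k(t)\le CG .
\end{equation}
Also, the expected number of points within distance $O(s)$ of a defect of level $k$ is
at most
\begin{equation}\label{eq:near}
n^{O(s)}(2k)^nG .
\end{equation}

\emph{The prediction at level $K$.} Let $o$ be the first point of $\Sigma^n$. Call the
points within distance $10$ of $o$ \emph{initial}. At an initial point, we use the
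conditional distribution of the value of a uniformly random $K$-tiling, given its
values at the earlier initial points. At any other point, we use the common value of
all completions. By Corollary~\ref{c:local}, a $K$-regular point that is not initial is
never ambiguous, so it costs nothing. If $o$ is $K$-regular, then by
Theorem~\ref{th:dec}(b) and Corollary~\ref{c:local} there is exactly one $K$-tiling whose
array agrees with $T_K$ at the initial points. The costs at these points then add up to
$\ln M_K(n)$.

\emph{A random function.} For a fixed order and fixed marks, we generate a function
block by block. The earlier blocks determine which points of the current block are
$k$-suspicious. Let $\lambda$ be the least level $k<K$ at which none of them is, and let
$\lambda\triangleq K$ if there is no such level. Generate $\lambda$-sets at the points of
the block, one after another, by the main prediction of level $\lambda$ (for
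$\lambda=K$, by the prediction just described). Next, for
$k=\lambda/2,\lambda/4,\ldots,1$, generate $k$-sets by the predictions $\mu_V$, where $V$
is the $2k$-set generated at the same point. The resulting singletons are the values on
the block. With probability $e^{-n^2}$, replace them by uniformly random values.

Let $P(f)$ be the probability of generating $f$. These probabilities add up to at most
$1$, so by concavity of the logarithm
\[\ln Q(n,q)\le\E[-\ln P(f)].\]
Here $-\ln P(f)$ is a sum over the blocks. The summand of a block is always at most
$\Gamma\triangleq n^2+q^s\ln q=n^{O(1)}$. It is also at most $2e^{-n^2}$ plus the sum of
the costs of generating the true values of $T_\lambda,\ldots,T_1$.

\emph{The main terms.} For each block, let $\kappa$ be the largest level such that all
its points are $k$-regular for $k\le\kappa$ and $k$-perfect for $k<\kappa$. This level
depends only on $f$. For $k\le\kappa$, $k<K$, let $\mathcal R_k$ be the event that the
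block has a $k$-suspicious point. By Lemma~\ref{l:susp},
$\Pr[\mathcal R_k]\le\eps(2k)^{-n}$.

For a point $y$ of the block, define $c_k(y)$ as follows. If $\mathcal R_k$ fails, it is
the cost of the main prediction of level $k$. If $\mathcal R_k$ holds, it is
$\iota_k(y)$ when $y$ has a partner, and $0$ otherwise. For $k>\kappa$, put
$c_k(y)\triangleq0$. If $\lambda\le\kappa$, then the costs incurred at $y$ on the levels
below $K$ are at most $\sum_{k<K}c_k(y)$. For fixed $f$ and $k$-regular $y$, we have
\[
\E\,c_k(y)\le\beta_k\Bigl(1-\frac cs\,g_k(y)\Bigr)+Ce^{-n^2}
+2n^2\Pr[y\text{ is ambiguous and has a false vote}].
\]
This is trivial for $k>\kappa$, and it follows from Lemma~\ref{l:nopartner} if $y$ has
no partner. If $y$ has a partner, then by Lemma~\ref{l:partner}(c), up to the last two
terms, $c_k(y)$ is at most $\iota_k(y)$ and vanishes when there is a vote and
$\mathcal R_k$ fails. If $g_k(y)=0$, we use Lemma~\ref{l:partner}(a). Otherwise we also
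use Lemma~\ref{l:partner}(b); the loss $\eps\beta_k$ caused by $\mathcal R_k$ is absorbed
because $g_k(y)\ge\omega_k=n^{-O(s)}$.

Since $\ln M_K(n)+\sum_{k<K}q^n\beta_k=\ln\widetilde Q(n,q)$, the main terms add up to at
most $\ln\widetilde Q(n,q)-cG/s+e^{-n^2+O(n)}$.

\emph{The errors.} Four contributions remain.
\begin{enumerate}
\item \emph{Blocks with $\lambda>\kappa$.} Here $\kappa<K$, so by
Proposition~\ref{p:up} the block is within distance $O(s)$ of a defect of level at most
$\kappa$. Moreover, $\mathcal R_\kappa$ holds, which has probability
$\eps(2\kappa)^{-n}$. By \eqref{eq:near}, the total is at most
$\Gamma n^{O(s)}\eps G=\eps G$.
\item \emph{Blocks with initial points, when $o$ is not $K$-regular.} There are
$n^{O(1)}$ such blocks, and $o$ is a uniformly random point. As $2k\le q/3$ for $k<K$,
Proposition~\ref{p:up} and \eqref{eq:near} bound the total by $n^{O(s)}3^{-n}G$.
\item \emph{False votes of level $k$ by frames with a point that is not $k$-regular.}
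They occur within distance $O(s)$ of a defect of level at most $k/2$. By
Proposition~\ref{p:prob}(c) and \eqref{eq:near}, the total is at most
$n^{O(s)}2^{-n}G$.
\item \emph{The other false votes of level $k$.} Their frames have between $1$ and $t+1$
misses. By Lemma~\ref{l:vote}(a), \eqref{eq:t}, and \eqref{eq:NG}, the total is at most
\[
Cn^7\omega_k(2k)^{-n}(t+1)N_k(t+1)\le Cn^{10}2^{-s}G+e^{-n^2}\le CG/n+e^{-n^2}.
\]
\end{enumerate}
Apart from the summand $e^{-n^2}$, each of them is $o(G/s)$. Hence
\[
\ln Q(n,q)\le\ln\widetilde Q(n,q)-cG/s+e^{-n^2+O(n)} .
\]
By Proposition~\ref{p:lower}, $Q(n,q)\ge(1-e^{-n^2})\widetilde Q(n,q)$. This proves the
formula and shows that $G\le e^{-n^2+O(n)}$. By \eqref{eq:near}, $f$ has a defect with
probability at most $e^{-n^2+O(n)}$. If it has none, then by Proposition~\ref{p:up} the
maps $T_1,T_2,\ldots,T_K$ are the arrays of a chain. The uniqueness of the chain, outside
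a fraction $O(e^{-n^2})$ of the $n$-quasigroups, follows from
Proposition~\ref{p:lower}.
\end{proof}

Call an $n$-quasigroup of order $6$ an \emph{extension} of one of order $3$ if the symbols
of each of the $n+1$ coordinates can be paired so that its graph induces an MDS code on
the pairs.

\begin{corollary}
We have $Q(n,6)\sim M_2(n)\,2^{3^n}$, where $M_2(n)$ is given by \eqref{eq:M2}, and
\eqref{eq:six} holds. The extensions of $n$-quasigroups of order $3$ form a fraction at
most $n^{-n+o(n)}$ of the $n$-quasigroups of order $6$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main} and Corollary~\ref{c:count} with $\Phi(z)=60e^{2z}-45$ and
$\tau=2\rho$. The number of extensions is at most $15^{n+1}\cdot3\cdot2^n\cdot2^{3^n}$.
\end{proof}

\begin{remark}
The results do not cover the orders $2^ar$ with odd $r\ge5$. For such an order, every
$n$-quasigroup of order $r$ gives a $2^a$-tiling, so the number of tilings is doubly
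exponential \cite{KPS}, and Corollary~\ref{c:local} has no analog.
\end{remark}

\end{document}
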